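\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\spn}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sinc}{sinc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Hamming balls in different bases]{Covering $\F_2^n$ by $O(\sqrt n)$ Hamming balls in different bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
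For every fixed $t>0$ we cover $\F_2^n$ by $O_t(\sqrt n)$ Hamming balls of radius $n/2-t\sqrt n$, each taken relative to its own basis. With a common basis $\Omega_t(n)$ balls are needed, and Jaber and Kumar raised the question of whether $o(n)$ is attainable with different bases. We also prove that $n^{1/4-o(1)}$ balls are necessary, and that the threshold for an averaged form of the problem is $n^{1/2+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns coverings of $\F_2^n$ by Hamming balls which need not share a basis. A \emph{ball} of radius $r$ will mean a set
\[\{x\in\F_2^n:\wt(Lx+b)\leq r\},\]
where $L$ is an invertible linear map, $b\in\F_2^n$, and $\wt$ is the Hamming weight. Let $K_t(n)$ be the least number of balls of radius $n/2-t\sqrt n$ whose union is $\F_2^n$.

\begin{theorem}\label{th:cover}
Let $t>0$. For all sufficiently large $n$,
\[K_t(n)\ll_t\sqrt n.\]
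\end{theorem}

Balls of this radius are the niveau sets of additive combinatorics: they have density $\gg_t1$, but their sumsets contain no coset of bounded codimension. Coverings by balls in different bases were proposed by Green \cite[Problem 53]{Gr} as a test case for a question on sumsets of colour classes, and Jaber and Kumar \cite{JK} proved that three balls of radius less than $n/2-7$ cannot cover $\F_2^n$ when $n$ is large.

If all the balls use the same basis then Spencer's theorem \cite{Sp} shows that $\gg_t n$ of them are needed, and for $t=1/2$ there are coverings by $O(n)$ balls. Jaber and Kumar \cite[Section 1.2]{JK} pointed out that no covering by $o(n)$ balls was known even with different bases, and asked for the correct bounds. Theorem~\ref{th:cover} gives such coverings, with a saving of a power of $n$. In particular, Spencer's theorem fails once the bases are allowed to vary.

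To state our result in the other direction, call a function of the form
\[F(x)=n-2\wt(Lx+b)\]
a \emph{basis sum}. The balls counted by $K_t(n)$ are the sets $\{F\geq 2t\sqrt n\}$.

\begin{theorem}\label{th:excess}
Let $t,\epsilon>0$, and let $n$ be sufficiently large in terms of $t$ and $\epsilon$. For any basis sums $F_1,\ldots,F_K$ there is some $x\in\F_2^n$ such that
\[\sum_{j\,:\,\abs{F_j(x)}\geq t\sqrt n}\abs{F_j(x)}\leq K^2n^{\epsilon}.\]
\end{theorem}

The construction behind Theorem~\ref{th:cover} shows that, for a suitable $K\asymp_t\sqrt n$, this is best possible up to the factor $n^\epsilon$. One consequence is a polynomial lower bound for $K_t(n)$. We are not aware of a published lower bound that tends to infinity with $n$.

\begin{corollary}\label{cor:lower}
For every fixed $t>0$ we have $K_t(n)\geq n^{1/4-o(1)}$.
\end{corollary}
\begin{proof}
If the sets $\{F_j\geq 2t\sqrt n\}$ cover $\F_2^n$ then the sum in Theorem~\ref{th:excess} is at least $2t\sqrt n$ at every point. Hence $K^2n^\epsilon\geq 2t\sqrt n$.
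\end{proof}

We do not determine the exponent of $K_t(n)$, which we place only between $1/4$ and $1/2$. We do determine it when the largest of the $\abs{F_j}$ is replaced by their mean.

\begin{corollary}\label{cor:mean}
Fix $\epsilon>0$. For any $K\leq n^{1/2-\epsilon}$ basis sums there is some $x$ with
\[\frac1K\sum_{j=1}^K\abs{F_j(x)}=o(\sqrt n).\]
On the other hand, there are $K\ll\sqrt n$ basis sums for which this mean is $\gg\sqrt n$ at every $x$.
\end{corollary}
\begin{proof}
For any fixed $t>0$ and large $n$, Theorem~\ref{th:excess} gives a point where the mean is at most $t\sqrt n+Kn^{\epsilon/2}\leq 2t\sqrt n$. The second claim follows from Proposition~\ref{prop:construction} below.
\end{proof}

The proof of Theorem~\ref{th:excess} is Fourier analytic, in the spirit of the work on discrepancy by Kuperberg, Lovett, and Peled \cite{KLP} and by Hoberg and Rothvoss \cite{HR}. Its main step is to show that an arbitrary list of characters has few additive relations modulo a subspace of small dimension. The use of random sampling to convert many additive relations into a low-dimensional subspace is due to Bateman and Katz \cite{BK}; see also Bloom and Sisask \cite[Section 7]{BS}. We combine it with the spread lemma of Alweiss, Lovett, Wu, and Zhang \cite{ALWZ} and with two ideas from the theory of locally decodable codes: the isoperimetric argument for two-query codes \cite{GKST}, and the reduction to two queries by a random projection \cite{Wo}.

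Section~\ref{sec:notation} fixes notation and Section~\ref{sec:sketch} outlines the arguments. Theorem~\ref{th:cover} is proved in Section~\ref{sec:construction}, and Theorem~\ref{th:excess} in Sections~\ref{sec:relations} to \ref{sec:conclude}. Section~\ref{sec:remarks} discusses the remaining gap.

\section{Basic notation}\label{sec:notation}

We write $G=\F_2^n$ and $\widehat G$ for its group of $\pm1$-valued characters, viewed as a vector space over $\F_2$ and written additively. A basis sum is then a function $\sum_{\gamma\in B}\pm\gamma$, where $B$ is a basis of $\widehat G$. Linearly independent characters, evaluated at a uniformly random point, are independent random signs. If $U\leq\widehat G$ then $U^\perp\leq G$ is its annihilator, whose dual group we identify with $\widehat G/U$.

The members of a list are regarded as distinct even if they are equal as vectors. If $A$ is a sublist then $\spn A$ is its span, $\Sigma A$ is its sum, and $A_p$ is the random sublist which keeps each member independently with probability $p$.

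Both $X\ll Y$ and $X=O(Y)$ mean that $\abs X\leq CY$, where $C$ depends only on the parameters displayed as subscripts. We write $X\asymp Y$ if $X\ll Y$ and $Y\ll X$. Logarithms are natural unless a base is shown.

\section{Sketch of the proofs}\label{sec:sketch}

\subsection*{The covering}
Think of a point as a string of $n$ signs, and cut it into about $\sqrt n$ blocks of length about $\sqrt n$. If the block sums are at least as large as one would expect, in mean square, then some signed combination of them is large. As there are only $O(\sqrt n)$ blocks, $O(\sqrt n)$ sign patterns are enough to find one.

Otherwise the block sums are unusually small, and this forces the coordinates within a block to be negatively correlated. We detect this with a different basis, made of products of pairs of coordinates. Only $O(\sqrt n)$ such bases are needed to include every pair within a block.

\subsection*{The lower bound}
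The $K$ basis sums involve $Kn$ characters. If these were linearly independent then $(F_1,\ldots,F_K)$ would be close to Gaussian, and would sometimes be near the origin. Repetitions among the characters merely change the covariance. What matters are the minimal relations with three or more terms. In the example above a character lies in about $K^{\ell-1}$ relations with $\ell+1$ terms, coming from the cycles in a complete graph. We show that, after fixing the values of $o(n)$ independent characters, there are never many more than this.

It follows that, at the relevant frequencies, the characteristic function of $(F_1,\ldots,F_K)$ is dominated by that of a slightly narrower Gaussian. This gives only upper bounds for averages, and these exceed the Gaussian value by a factor of roughly $\exp(K^2/\sqrt n)$. To obtain a lower bound with a similar loss we interpolate analytically between the Gaussian and the true distribution, and use the fact that a bounded analytic function which is large at one point cannot be very small on a whole interval. Comparing the two bounds limits the total size of the large $F_j$.

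\section{The construction}\label{sec:construction}

We use two standard results. The Berry--Esseen theorem implies that if $y\in\R^k$ is non-zero, $v\in\{\pm1\}^k$ is uniform, and $\mathcal N$ is a standard Gaussian, then for all $w\in\R$
\[\P(v\cdot y\geq w\norm y_2)\geq\P(\mathcal N\geq w)-\norm y_\infty/\norm y_2.\]
The Vapnik--Chervonenkis theorem \cite{VC}, applied to half-spaces, gives for any $\delta>0$ a list of $O_\delta(k)$ points of $\{\pm1\}^k$ such that every closed half-space contains the same proportion of the list as of $\{\pm1\}^k$, up to an error of $\delta$. By repeating the list we can assume that it has at least $k$ members.

The following proposition contains Theorem~\ref{th:cover}.

\begin{proposition}\label{prop:construction}
Let $t>0$ and let $n$ be sufficiently large. There are $K\asymp_t\sqrt n$ basis sums $F_1,\ldots,F_K$ such that, for every $x\in G$,
\[\sum_{j\,:\,F_j(x)\geq 2t\sqrt n}F_j(x)\gg_t n.\]
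\end{proposition}
\begin{proof}
Put
\[T=2t+1,\qqu\delta=\min\Big(\frac{\P(\mathcal N\geq 2T)}4,\frac1{8T}\Big),\qquad m=\lfloor\delta\sqrt n\rfloor,\qquad k=\lfloor n/m\rfloor.\]
Then $km\geq n/2$ and $4T\sqrt n\leq k\ll_t\sqrt n$. Label $km$ of the coordinate characters as $x_{a,i}$, with $1\leq a\leq k$ and $1\leq i\leq m$. Let $\rho$ be the sum of the others, so that $\abs\rho\leq\sqrt n$, and let $y_a=\sum_ix_{a,i}$. In this proof sums and products are those of real-valued functions.

For each $v$ in the list described above, let
\[F_v=v\cdot y+\rho.\]
For $1\leq i\leq m$ and $\sigma=\pm1$, let
\[F_{i,\sigma}=\sum_{a=1}^k\Big(\sigma x_{a,i}-\sum_{j\neq i}x_{a,i}x_{a,j}\Big)+\rho.\]
These are all basis sums, since $x_{a,i}$ and the products $x_{a,i}x_{a,j}$ generate the same group of characters as $x_{a,1},\ldots,x_{a,m}$. There are $\asymp_t\sqrt n$ of them. Fix $x\in G$.

Suppose first that $\norm y_2^2\geq km/2$. Then $\norm y_2\geq\sqrt n/2$ and $\norm y_\infty\leq\delta\sqrt n$, so a uniform $v$ satisfies $v\cdot y\geq T\sqrt n$ with probability at least $\P(\mathcal N\geq2T)-2\delta\geq2\delta$. Hence at least $\delta k$ members of the list have $F_v(x)\geq2t\sqrt n$, and these contribute $\gg_tn$.

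Suppose now that $\norm y_2^2<km/2$. Since $\sum_{j\neq i}x_{a,i}x_{a,j}=x_{a,i}y_a-1$,
\[\frac1{2m}\sum_{i,\sigma}F_{i,\sigma}(x)=k-\frac{\norm y_2^2}m+\rho\geq\frac k2-\sqrt n\geq(4t+1)\sqrt n.\]
The terms $F_{i,\sigma}(x)$ which are at least $2t\sqrt n$ therefore sum to at least $2m\sqrt n\gg_tn$.
\end{proof}

\section{Counting additive relations}\label{sec:relations}

Throughout this section $\Lambda$ is a list of $N$ vectors in a finite vector space $V$ over $\F_2$. For $D\subset V$ we write $h(D)$ for the number of members of $\Lambda$ in $D$.

\begin{definition}[Classes and words]
Let $U\leq V$. A \emph{class} is a non-zero $c\in V/U$ with $h(c)>0$. We order the classes so that $h$ is non-decreasing, breaking ties arbitrarily. A \emph{word} for a non-zero $\xi\in V/U$ is a linearly independent set of classes with sum $\xi$. Its \emph{top} is its last class in this order, and its \emph{weight} is the product of $h(c)$ over all its classes except the top. We write $S_\ell(\xi)$ for the total weight of the words for $\xi$ with $\ell$ classes.
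\end{definition}

Note that $S_1(\xi)\leq1$. The aim of this section is the following.

\begin{proposition}\label{prop:relations}
Let $\epsilon>0$, let $N$ be sufficiently large in terms of $\epsilon$, and let $2\leq q\leq N$. There is a subspace $U\leq V$ with
\[\dim U\ll N(\log N)^3/q\]
such that $h(c)\leq q$ for every class $c$, and
\[S_\ell(\xi)\leq(qN^\epsilon)^{\ell-1}\]
for all $\ell\geq1$ and all non-zero $\xi\in V/U$.
\end{proposition}

\subsection*{Choosing the subspace}
For a subspace $W\leq V$ let
\[\Phi(W)=\sum_{a\in\Lambda}\log_2h(a+W).\]
This is non-decreasing in $W$ and lies between $0$ and $N\log_2N$. If $\xi\notin W$ then adjoining $\xi$ merges the cosets of $W$ in pairs, and each member of the less populated coset in a pair gains at least $1$. Thus
\begin{equation}\label{eq:merge}
\Phi(W+\spn\xi)-\Phi(W)\geq\frac12\sum_{D\in V/W}\min\big(h(D),h(D+\xi)\big).
\end{equation}
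For a sublist $A$ of $\Lambda$ put
\[\Phi_p(U,A)=\E\,\Phi(U+\spn{A_p})\quad\text{and}\quad\Gamma_p(U,A;\xi)=\Phi_p(U+\spn\xi,A)-\Phi_p(U,A)\geq0.\]
Let $L_H(U)$ be the sublist of those $a\in\Lambda$ with $a\notin U$ and $h(a+U)\leq H$. It can only shrink as $U$ grows.

Finally, let $\mathcal P$ be the set of pairs $(p,H)$ in which $p=2^{-i}/q$ for an integer $0\leq i\leq5\log_2N$, and $H$ is a power of two with $1\leq H\leq2N$. We have $\abs{\mathcal P}\ll(\log N)^2$.

\begin{lemma}\label{lem:choose}
There is a subspace $U$ with $\dim U\ll N(\log N)^3/q$ such that, for every $\xi\notin U$,
\begin{enumerate}
\item $\P(\xi\in U+\spn{\Lambda_{1/q}})\leq1/2$, and
\item $\Gamma_p(U,L_H(U);\xi)\leq q$ for all $(p,H)\in\mathcal P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a subspace $U$, together with sublists $A^{p,H}\supset L_H(U)$ of $\Lambda$, to maximise
\[\Psi=\sum_{(p,H)\in\mathcal P}\Big(\frac{\Phi_p(U,A^{p,H})}q-3p\abs{A^{p,H}}\Big)-2\,\E\dim\frac{U+\spn{\Lambda_{1/q}}}U-\dim U.\]
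Comparison with $U=\{0\}$ and $A^{p,H}=\Lambda$ gives
\[-(3\abs{\mathcal P}+2)N/q\leq\Psi\leq\abs{\mathcal P}N(\log_2N)/q-\dim U,\]
which bounds the dimension.

Replacing $U$ by $U+\spn\xi$, with the same sublists, is permitted. By maximality,
\[\frac1q\sum_{(p,H)\in\mathcal P}\Gamma_p(U,A^{p,H};\xi)+2\,\P(\xi\in U+\spn{\Lambda_{1/q}})\leq1.\]
This proves (1). It also shows that $\Gamma_p(U,A^{p,H};\xi)\leq q$ for all $\xi\in V$, the case $\xi\in U$ being trivial.

It remains to see that $A=A^{p,H}$ is equal to $L_H(U)$. If not, take $a\in A\setminus L_H(U)$ and let $A'=A\setminus\{a\}$. Conditioning on whether $a$ is sampled gives
\[\Phi_p(U,A)-\Phi_p(U,A')=p\,\Gamma_p(U,A';a)=\frac p{1-p}\Gamma_p(U,A;a)\leq2pq.\]
Replacing $A$ by $A'$ would then increase $\Psi$ by at least $p$, a contradiction.
\end{proof}

We fix this $U$ for the rest of the section.

\subsection*{A first bound}
We need the spread lemma of \cite{ALWZ}, in the sharper form due to Rao \cite{Ra} and Tao; see \cite[Theorem 3]{BCW}.

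\begin{lemma}\label{lem:spread}
There is an absolute constant $C_0\geq1$ with the following property. Let $\ell\geq2$, $0<p\leq1/2$, and $R\geq C_0p^{-1}\log(2\ell)$. Let $\mathcal F$ be a family of at least $R^\ell$ subsets of size $\ell$ of a finite set $X$, such that every non-empty $T\subset X$ lies in at most $R^{\ell-\abs T}$ of them. Then $X_p$ contains a member of $\mathcal F$ with probability greater than $1/2$.
\end{lemma}

For non-zero $\xi\in V/U$, let $r_\ell(\xi)$ count the sublists of $\Lambda$ of size $\ell$ which are linearly independent modulo $U$ and have sum $\xi$ modulo $U$. Clearly $S_\ell(\xi)\leq r_\ell(\xi)$. Put $R=C_0q\log(2N)$.

\begin{lemma}\label{lem:crude}
For all non-zero $\xi\in V/U$ we have $h(\xi)\leq q$, and $r_\ell(\xi)\leq R^\ell$ for all $\ell\geq1$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:choose}(1) gives $(1-1/q)^{h(\xi)}\geq1/2$, so $r_1(\xi)=h(\xi)\leq q\leq R$. Suppose that $\ell\geq2$ is least such that $r_\ell(\xi)>R^\ell$ for some $\xi$, and let $\mathcal F$ be the family counted by $r_\ell(\xi)$. If $T$ is a non-empty proper subset of a member of $\mathcal F$ then $\xi+\Sigma T$ is non-zero in $V/U$, by independence. Hence $T$ lies in at most
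\[r_{\ell-\abs T}(\xi+\Sigma T)\leq R^{\ell-\abs T}\]
members of $\mathcal F$. The same bound is trivial for all other non-empty $T$. Lemma~\ref{lem:spread} with $p=1/q$ now contradicts Lemma~\ref{lem:choose}(1).
\end{proof}

\subsection*{Saving one more factor}
We now lower the exponent from $\ell$ to $\ell-1$. If $\xi$ had too many words then, modulo a random sample, it would be the sum of many pairs of members of $\Lambda$. By \eqref{eq:merge} this would make $\Gamma_p$ too large.

\begin{proof}[Proof of Proposition~\ref{prop:relations}]
Let $\kappa$ be the maximum of $S_\ell(\xi)^{1/(\ell-1)}$ over $\ell\geq2$ and $\xi\neq0$, and fix $\ell$ and $\xi$ attaining it. Thus
\begin{equation}\label{eq:kappa}
S_k(\beta)\leq\kappa^{k-1}\quad\text{for all }k\geq1\text{ and }\beta\neq0.
\end{equation}
Suppose for a contradiction that $\kappa>qN^\epsilon$. As $N$ is large, $R\leq N^2$ and $\kappa/R\geq N^{\epsilon/2}$. Lemma~\ref{lem:crude} gives $(\kappa/R)^{\ell-1}\leq R$, and so $\ell\leq1+4/\epsilon$ and $\kappa\leq N^4$.

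We can therefore choose $(p,H)\in\mathcal P$ such that $1/4\leq p\kappa\leq1/2$, and such that the words for $\xi$ with $\ell$ classes whose top $c$ satisfies $H/2<h(c)\leq H$ have total weight $\gg\kappa^{\ell-1}/\log N$. Call these words \emph{chosen}. Put
\[A=L_H(U),\qquad\omega=A_p,\qquad W=U+\spn\omega.\]

A \emph{configuration} is a pair $(b,T)$, where $b\in\Lambda$ and $T\subset\Lambda\setminus\{b\}$, such that $T\cup\{b\}$ consists of one member from each class other than the top of some chosen word. That top is necessarily the class $\xi+b+\Sigma T$. Each configuration has $\abs T=\ell-2$ and $T\cup\{b\}\subset A$, and there are $\gg\kappa^{\ell-1}/\log N$ configurations. Call $(b,T)$ \emph{active} if $T\subset\omega$. The expected number of active configurations is $\gg_\epsilon\kappa/\log N$.

Fix a configuration $(b,T)$ and condition on its being active. Then $\omega=T\cup\omega'$, where $\omega'$ is distributed as $(A\setminus T)_p$. We make three estimates.

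First, any non-zero $\beta\in V/U$ lies in the span of the image of $\omega'$ with probability at most
\[\sum_{k\geq1}p^kr_k(\beta)\leq2pR\leq N^{-\epsilon/2}.\]
All elements of $\xi+\spn T$ and $b+\spn T$ are non-zero modulo $U$, since words are independent. So, except with probability at most $2^\ell N^{-\epsilon/2}$, neither $\xi$ nor $b$ lies in $W$.

Secondly, suppose that $b\notin W$ and that $a\in A$ lies in $b+W$. There are $\beta\in b+\spn T$ and $S\subset\omega'$, independent modulo $U$, such that $a+\Sigma S=\beta$ modulo $U$. Since $a\notin W$, the list $S\cup\{a\}$ is also independent modulo $U$. The number of such independent sublists of $A$ with size $k$ and sum $\beta$ is at most $HS_k(\beta)$. By \eqref{eq:kappa},
\[\E\big(1_{b\notin W}\abs{A\cap(b+W)}\big)\leq2^{\ell-2}\sum_{k\geq1}kp^{k-1}H\kappa^{k-1}\leq2^\ell H.\]

Thirdly, consider an active configuration $(b,T')$ with the same $b$, and write $T'=T_0\cup T_1$ with $T_0\subset T$ and $T_1\subset\omega'$. Fix $T_0$, and hence $k=\abs{T_1}$. The classes of $T_1$, together with the top of the word belonging to $(b,T')$, form a word for $\xi+b+\Sigma T_0$ with that same top. By \eqref{eq:kappa} there are at most $\kappa^k$ possibilities for $T_1$, and each lies in $\omega'$ with probability at most $p^k$. The expected number of active configurations beginning with $b$ is therefore at most $2^\ell$.

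Call $b$ \emph{good} if
\begin{enumerate}
\item neither $\xi$ nor $b$ lies in $W$,
\item $\abs{A\cap(b+W)}\leq2^{\ell+2}H$, and
\item between $1$ and $2^{\ell+2}$ active configurations begin with $b$.
\end{enumerate}
By the three estimates and Markov's inequality, conditional on $(b,T)$ being active, $b$ is good with probability at least $1/3$. Summing over all configurations and using (3), we find that the expected number of good $b$ is $\gg_\epsilon\kappa/\log N$.

Suppose that a coset $D$ of $W$ contains $g\geq1$ good members. Then $\xi\notin W$ and $h(D)\geq g$, while $g\leq2^{\ell+2}H$ by (2). Moreover $D+\xi$ contains the top of a chosen word, so $h(D+\xi)>H/2$. Hence
\[\min\big(h(D),h(D+\xi)\big)\geq2^{-\ell-3}g.\]
Taking expectations in \eqref{eq:merge} and applying Lemma~\ref{lem:choose}(2), we obtain
\[q\geq\Gamma_p(U,A;\xi)\gg_\epsilon\kappa/\log N.\]
For large $N$ this contradicts $\kappa>qN^\epsilon$.
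\end{proof}

\section{From few relations to a Gaussian bound}\label{sec:gauss}

We now take $V=\widehat G$. Suppose that $\Lambda$, $U$, and $\kappa$ satisfy
\begin{equation}\label{eq:hyp}
h(\xi)\leq\kappa\quad\text{and}\quad S_\ell(\xi)\leq\kappa^{\ell-1}\quad\text{for all }\ell\geq1\text{ and non-zero }\xi\in\widehat G/U.
\end{equation}
The classes are distinct non-trivial characters of $U^\perp$. Consider functions on $U^\perp$ of the form
\begin{equation}\label{eq:Y}
Y_j(y)=\sum_cw_{j,c}\,c(y)\qquad(1\leq j\leq K),
\end{equation}
where the $w_{j,c}$ are real and $\sum_j\abs{w_{j,c}}\leq h(c)$ for each class $c$. For $\lambda\in\C^K$ put
\[\theta_c=\sum_j\lambda_jw_{j,c},\qquad Q(\lambda)=\sum_c\theta_c^2,\qquad Z(\lambda)=\E_{y\in U^\perp}\,e^{i\sum_j\lambda_jY_j(y)}.\]
Thus $e^{-Q/2}$ is the characteristic function of the centred Gaussian with the same covariance as $(Y_1,\ldots,Y_K)$. This covariance may be singular.

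\begin{lemma}\label{lem:gauss}
If $\lambda\in\C^K$ and $\kappa\norm\lambda_\infty\leq1/4$ then
\[\abs{Z(\lambda)e^{Q(\lambda)/2}}\leq\exp\Big(9\kappa\norm\lambda_\infty\sum_c\abs{\theta_c}^2\Big).\]
\end{lemma}
\begin{proof}
Write $\beta=\norm\lambda_\infty$, so that $\abs{\theta_c}\leq\beta h(c)\leq\beta\kappa\leq1/4$. By orthogonality of characters,
\[Z(\lambda)=\Big(\prod_c\cos\theta_c\Big)\sum_{S\,:\,\Sigma S=0}\ \prod_{c\in S}i\tan\theta_c,\]
where $S$ ranges over sets of classes. For $\abs\theta\leq1/4$ we have $\abs{\log\cos\theta+\theta^2/2}\leq\abs\theta^4$ and $\abs{\tan\theta}\leq2\abs\theta$. In particular,
\begin{equation}\label{eq:cos}
\Big\lvert e^{Q(\lambda)/2}\prod_c\cos\theta_c\Big\rvert\leq\exp\Big(\beta\kappa\sum_c\abs{\theta_c}^2\Big).
\end{equation}

Every set with sum zero is a disjoint union of circuits, that is, of minimal non-empty sets with sum zero. Hence the sum over $S$ has modulus at most
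\[\prod_C\Big(1+\prod_{c\in C}2\abs{\theta_c}\Big)\leq\exp\Big(\sum_C\prod_{c\in C}2\abs{\theta_c}\Big),\]
where $C$ ranges over circuits. A circuit has $\ell+1$ classes for some $\ell\geq2$. If $a$ and $b$ are its last two classes then
\[\prod_{c\in C}2\abs{\theta_c}\leq2\big(\abs{\theta_a}^2+\abs{\theta_b}^2\big)(2\beta)^{\ell-1}\prod_{c\in C\setminus\{a,b\}}h(c).\]
Now $C\setminus\{a\}$ is a word for $a$ and $C\setminus\{b\}$ is a word for $b$, and the final product is the weight of each of them. By \eqref{eq:hyp},
\[\sum_C\prod_{c\in C}2\abs{\theta_c}\leq2\sum_a\abs{\theta_a}^2\sum_{\ell\geq2}(2\beta\kappa)^{\ell-1}\leq8\beta\kappa\sum_a\abs{\theta_a}^2.\]
Together with \eqref{eq:cos} this proves the lemma.
\end{proof}

\section{Two analytic lemmas}\label{sec:analytic}

We need a test function which decays quickly and has its Fourier transform supported in a short interval. The construction is a finite version of that of Ingham \cite{In}.

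\begin{lemma}\label{lem:test}
Let $2\leq s\leq n$. There is an even probability density $f$ on $\R$, non-increasing on $[0,\infty)$ and supported in $[-z,z]$ for some $z\ll(\log n)^2/s$, such that the function $\phi(v)=\int f(\lambda)e^{i\lambda v}\,d\lambda$ satisfies $0\leq\phi\leq1$ and
\[\phi(v/2)\geq n^{\abs v/s}\phi(v)\quad\text{whenever }s\leq\abs v\leq2n.\]
\end{lemma}
\begin{proof}
Let $L=8\lceil\log n\rceil$ and $I=\lceil\log_2n\rceil$. With $\sinc v=(\sin v)/v$, put
\[\phi(v)=\prod_{k=0}^I\sinc\Big(\frac v{2^ks}\Big)^{2^{k+1}L}.\]
Then $f$ is a convolution of uniform densities on centred intervals. It is therefore even and unimodal, and we can take $z=2L(I+1)/s$. Since $\sinc v=\sinc(v/2)\cos(v/2)$,
\[\phi(v)=\phi(v/2)\prod_{k=0}^I\cos\Big(\frac v{2^{k+1}s}\Big)^{2^{k+1}L}.\]
Choose $0\leq k\leq I$ with $2^ks\leq\abs v\leq2^{k+1}s$. The $k$th cosine lies between $0$ and $\cos(1/2)\leq e^{-1/8}$, so the product is at most $\exp(-2^{k+1}L/8)\leq n^{-\abs v/s}$.
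\end{proof}

The second lemma is a case of the classical two-constants theorem. Borwein and Erd\'elyi \cite{BE} use similar estimates to bound polynomials from below on short arcs.

\begin{lemma}\label{lem:two}
Let $0<\tau\leq1/2$ and $B\geq1$. If $J$ is entire and $\abs{J(u)}\leq B\abs{J(0)}$ for $\abs u\leq9$, then there is some $u\in[1-\tau,1]$ with
\[\abs{J(u)}\geq B^{-\log(16/\tau)}\abs{J(0)}.\]
\end{lemma}
\begin{proof}
We may assume that $J(0)=1$. Let $m\in(0,B]$ be the maximum of $\abs J$ on the interval. Put $\zeta=(2u-2+\tau)/\tau$, write $\zeta=(w+w^{-1})/2$ with $\abs w\geq1$, and let $\psi(u)=\log\abs w$. The function $\psi$ is continuous, vanishes on $[1-\tau,1]$, and is harmonic elsewhere. Since $\abs\zeta\leq\abs w\leq2\abs\zeta+1$, we have $\psi\geq\psi_0=\log(16/\tau)$ on the circle $\abs u=9$, while $\psi(0)\leq\log(4/\tau)\leq\psi_0-1$.

The maximum principle on the slit disc gives
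\[\log\abs{J(u)}\leq\log m+\frac{\psi(u)}{\psi_0}\log\frac Bm.\]
At $u=0$ this implies that $0\leq\log m+(1-1/\psi_0)\log(B/m)$, and hence that $\log(1/m)\leq\psi_0\log B$.
\end{proof}

\section{Concluding the proof}\label{sec:conclude}

\begin{proof}[Proof of Theorem~\ref{th:excess}]
Each $F_j$ has mean square $n$, so $\sum_j\abs{F_j(x)}\leq K\sqrt n$ for some $x$. We may therefore assume that $K\leq n^{1/2-\epsilon}$. Put $s=t\sqrt n/4$.

\medskip\noindent\emph{Passing to a coset.}
Let $\Lambda$ be the list of the $N=Kn\leq n^{3/2}$ characters which appear in the $F_j$. Apply Proposition~\ref{prop:relations} with $q=K(\log n)^5$, and with $\epsilon/4$ in place of $\epsilon$. We obtain a subspace $U$ with $\dim U\ll n/(\log n)^2$ for which \eqref{eq:hyp} holds with
\[\kappa=Kn^{\epsilon/2}.\]
Let $\mu_j$ be the part of $F_j$ coming from characters in $U$. It is a sum of at most $\dim U$ independent signs. By Hoeffding's inequality and the union bound there is some $x_0\in G$ with $\abs{\mu_j(x_0)}\leq s$ for all $j$. For $y\in U^\perp$ we have
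\[F_j(x_0+y)=\mu_j(x_0)+Y_j(y),\]
where $Y_j$ has the form \eqref{eq:Y} and $\sum_c\abs{w_{j,c}}\leq n$. If $\abs{F_j(x_0+y)}\geq4s$ then $\abs{Y_j(y)}\geq3s$ and $\abs{F_j(x_0+y)}\leq\frac43\abs{Y_j(y)}$. It is thus enough to prove that
\begin{equation}\label{eq:goal}
M=\min_{y\in U^\perp}\sum_{j\,:\,\abs{Y_j(y)}\geq3s}\abs{Y_j(y)}\ll\kappa K(\log n)^2.
\end{equation}
We may assume that $M>0$, in which case $M\geq3s$.

\medskip\noindent\emph{Interpolating with a Gaussian.}
Let $f$, $\phi$, and $z$ be given by Lemma~\ref{lem:test}, and write $\mathbf f(\lambda)=\prod_jf(\lambda_j)$ for $\lambda\in\R^K$. Put $\eta=2\cdot9^4z\kappa$. Then $\eta\ll_tn^{-\epsilon/2}(\log n)^2$, so $\eta\leq1/2$. Define the entire function
\[J(u)=\int_{\R^K}\mathbf f(\lambda)\,e^{-(1-u^2)Q(\lambda)/2}Z(u\lambda)\,d\lambda.\]
Since $0\leq Q\leq(zN)^2\leq n^3$ on the support of $\mathbf f$,
\[J(0)=\int\mathbf f\,e^{-Q/2}\geq e^{-n^3}.\]
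If $\abs u\leq9$ and $\lambda$ is in the support of $\mathbf f$, then Lemma~\ref{lem:gauss} applied to $u\lambda$ gives
\begin{equation}\label{eq:dom}
\abs{e^{-(1-u^2)Q(\lambda)/2}Z(u\lambda)}\leq e^{-(1-\eta)Q(\lambda)/2}.
\end{equation}
Substituting $\lambda=\lambda'/\sqrt{1-\eta}$ and using the monotonicity of $f$, we also have
\begin{equation}\label{eq:scale}
\int\mathbf f\,e^{-(1-\eta)Q/2}\leq(1-\eta)^{-K/2}J(0)\leq e^{\eta K}J(0).
\end{equation}
Hence $\abs{J(u)}\leq e^{\eta K}J(0)$ for $\abs u\leq9$. By Lemma~\ref{lem:two} we can fix some $u\in[1-n^{-6},1]$ with
\begin{equation}\label{eq:lower}
\abs{J(u)}\geq n^{-7\eta K}J(0).
\end{equation}

Let $y\in U^\perp$ be uniform, let the $g_c$ be independent standard Gaussians, independent of $y$, and put
\[X_j=uY_j(y)+\sqrt{1-u^2}\sum_cw_{j,c}g_c.\]
The characteristic function of $(X_1,\ldots,X_K)$ is $e^{-(1-u^2)Q(\lambda)/2}Z(u\lambda)$. Therefore
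\[J(u)=\E\prod_j\phi(X_j)\geq0.\]
The Gaussian part of $X_j$ has variance at most $2n^{-4}$. Let $\mathcal E$ be the event that all $K$ Gaussian parts have modulus at most $1$. By \eqref{eq:lower} and the lower bound for $J(0)$,
\[1-\P(\mathcal E)\leq2Ke^{-n^4/4}\leq J(u)/2.\]
On $\mathcal E$ we have $\abs{X_j-Y_j}\leq2$ for all $j$.

\medskip\noindent\emph{Comparing two test functions.}
Let $\phi^+(v)=\phi(v)+\phi(v/2)/K$. This is the Fourier transform of
\[f(\lambda)+\frac2Kf(2\lambda),\]
which lies between $0$ and $(1+2/K)f(\lambda)$. It follows from \eqref{eq:dom} and \eqref{eq:scale} that
\begin{equation}\label{eq:upper}
\E\prod_j\phi^+(X_j)\leq e^{2+\eta K}J(0).
\end{equation}

On the other hand $\phi^+\geq\phi$ everywhere. Since $K\leq\sqrt n$, Lemma~\ref{lem:test} also gives $\phi^+(v)\geq n^{\abs v/2s}\phi(v)$ for $s\leq\abs v\leq2n$. On $\mathcal E$, every $j$ with $\abs{Y_j}\geq3s$ satisfies $s\leq\abs{Y_j}/2\leq\abs{X_j}\leq2n$. By the definition of $M$, and as $0\leq\phi\leq1$,
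\[\E\prod_j\phi^+(X_j)\geq n^{M/4s}\,\E\Big(1_{\mathcal E}\prod_j\phi(X_j)\Big)\geq\tfrac12n^{M/4s}J(u).\]
Combining this with \eqref{eq:lower} and \eqref{eq:upper} and taking logarithms,
\[\frac M{4s}\log n\leq3+8\eta K\log n.\]
As $M\geq3s$ and $n$ is large, the constant $3$ is at most half of the left-hand side. Hence
\[M\leq64s\eta K\ll sz\kappa K\ll\kappa K(\log n)^2,\]
which is \eqref{eq:goal}.
\end{proof}

\section{Concluding remarks and a conjecture}\label{sec:remarks}

We have shown that
\[n^{1/4-o(1)}\leq K_t(n)\ll_t\sqrt n.\]
In view of Corollary~\ref{cor:mean} we expect the upper bound to have the correct exponent.

\begin{conjecture}
For every fixed $t>0$ we have $K_t(n)=n^{1/2+o(1)}$.
\end{conjecture}

Theorem~\ref{th:excess} shows that, among any $K$ balls of radius $n/2-t\sqrt n$, at most $K^2n^{-1/2+o(1)}$ contain some suitably chosen point. For $K\leq n^{1/2-\epsilon}$ this is a vanishing proportion of the balls, and the difficulty lies in escaping the last few.

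Our test function uses frequencies of size at most $z$ in every coordinate, so it penalises one value of size $\sqrt n$ by a factor of at most about $\exp(z\sqrt n)$. The loss in \eqref{eq:scale} is about $\exp(zK^2)$, and these balance at $K=n^{1/4}$ whatever the choice of $z$. One way forward would be a version of Lemma~\ref{lem:gauss} which allows a few coordinates of $\lambda$ to be much larger than the rest.

\end{document}
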